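\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Widim}{\mathrm{Widim}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\mathrm{div}\,}

\begin{document}

\title[Pseudoholomorphic Brody curves]{Mean dimension of pseudoholomorphic Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean dimension of the space of Brody curves in $\C P^N$ is known to be $2(N+1)$ times their maximal energy density. We study whether this formula needs the integrability of the complex structure. We prove it for every almost complex structure that is $C^1$-close to the standard one. For $N\geq 3$ we show that it fails in every $C^\alpha$-neighborhood, $\alpha<1$, and in particular for general tame structures. For $N=2$ we prove the upper bound for all tame structures.
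\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
Let $M=\C P^N$, with its standard complex structure $J_0$ and the Fubini--Study form $\omega$ for which a line has area one. Norms, distances and the connection $\nabla$ refer to the Fubini--Study metric. Let $J$ be a smooth almost complex structure on $M$ which is \emph{tame}, that is, $\omega(v,Jv)>0$ for $v\neq 0$. Fix any Riemannian metric $h$ on $M$. A smooth map $f:\C\to M$ is a \emph{$J$-holomorphic Brody curve} if it is $1$-Lipschitz with respect to $h$ and
\[ f_x+J(f)f_y=0 \qquad (z=x+iy). \]
These curves form a compact space $\moduli(J)$ in the compact-open topology, and $\C$ acts on it by translations.

Gromov \cite{G99} introduced the mean dimension $\dim(\moduli(J):\C)$, which counts the parameters of such a space per unit area of the plane. (See Section 2.) We compare it with the \emph{energy density}
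\[ \rho(J):=\lim_{L\to\infty}\frac1{L^2}\sup_{f\in\moduli(J)}\int_{K_L}f^*\omega,\qquad K_L:=[0,L]^2 . \]
The limit exists by subadditivity. For the standard structure and metric, Gromov's problem of computing the mean dimension was solved by Matsuo--Tsukamoto \cite{MT} (lower bound) and Tsukamoto \cite{T18} (upper bound):
\begin{equation}\label{eq: integrable}
 \dim(\moduli(J_0):\C)=2(N+1)\rho(J_0).
\end{equation}
The right-hand side is a density of the Fredholm index, and it makes sense for every tame $J$. The proofs of both inequalities, however, modify a curve by adding explicit rational functions to its coordinates. No such operation exists for pseudoholomorphic curves. Our main result is that the formula does not depend on integrability.

\begin{theorem}\label{thm: formula}
For every $N$ there is $\varepsilon_N>0$ with the following property. If
$\norm{J-J_0}_{C^1}:=\sup(|J-J_0|+|\nabla J|)\leq\varepsilon_N$, then for every metric $h$
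\[ \dim(\moduli(J):\C)=2(N+1)\rho(J)>0 . \]
\end{theorem}

On the projective plane one inequality requires no closeness assumption.

\begin{theorem}\label{thm: plane}
For every tame $J$ on $\C P^2$ and every metric $h$,
\[ \dim(\moduli(J):\C)\leq 6\rho(J). \]
\end{theorem}

The constant $6$ is optimal by Theorem \ref{thm: formula}. In higher dimensions there is no bound of this kind, and the $C^1$-norm in Theorem \ref{thm: formula} cannot be replaced by a weaker H\"older norm.

\begin{theorem}\label{thm: failure}
Let $N\geq3$ and $0<\alpha<1$, and fix $h$. There are smooth tame structures $J_n$ converging to $J_0$ in $C^\alpha$ such that $\rho(J_n)$ is bounded and $\dim(\moduli(J_n):\C)\to\infty$.
\end{theorem}

Thus the extension of \eqref{eq: integrable} to all tame structures is false for $N\geq 3$. We do not know whether equality holds in Theorem \ref{thm: plane} when $J$ is far from $J_0$.

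\subsection{Remark on earlier work}
Gournay \cite{Gournay} obtained interpolation results for pseudoholomorphic cylinders by gluing infinitely many curves. Gaussier--Tsukamoto \cite{GT} and Huynh--Chen \cite{HC} studied the energy and the value distribution of Brody curves for tame structures on $\C P^2$. In the integrable case, Liu--Wang--Wu \cite{LWW} recently characterized the projective manifolds whose Brody curves have positive mean dimension. As far as we know, Theorem \ref{thm: formula} is the first exact computation of a positive mean dimension of Brody curves for a non-integrable structure.

\subsection{Remark on the proofs}
The lower bound uses deformation theory in supremum norms, which is due to Tsukamoto \cite{T09}. It also uses the idea of Matsuo--Tsukamoto \cite{MT} to insert spheres where the curve is almost constant. For non-integrable $J$ the insertion leaves an error. The right inverse needed to remove it can be large, because other parts of the curve are barely non-constant. We bound this inverse by a fixed power of the spacing of the spheres. We then insert perturbed multiple covers of a line, whose tails decay like a much higher power.

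The upper bound uses metric mean dimension, as in \cite{T18}, but involves no modification of the curves. We linearize at one scale after another, in the manner of the classical dimension estimates for invariant sets \cite{MP}. The only geometric input is that the linearized operator has no square-integrable cokernel. On $\C P^2$ this is a non-compact version of automatic transversality \cite{G85,HLS}. We prove it by averaging over pencils of $J$-lines. Such pencils were applied to entire curves by Duval \cite{Duval}. We do not use \eqref{eq: integrable}.

\subsection{Organization of the paper}
Section 2 recalls mean dimension. Section 3 deduces Theorems \ref{thm: formula} and \ref{thm: plane} from two propositions. After the linear analysis of Section 4, these are proved in Sections 5 and 6. Section 7 contains the examples for Theorem \ref{thm: failure}.

\section{Review of mean dimension}
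Let $(X,d)$ be a compact metric space. We denote by $\Widim_\varepsilon(X,d)$ the least dimension of a polyhedron that receives a continuous map from $X$ whose fibers have diameter at most $\varepsilon$. We denote by $\#(X,d,\varepsilon)$ the least number of sets of diameter at most $\varepsilon$ needed to cover $X$.

Write $\moduli=\moduli(J)$ and $\rho=\rho(J)$. For $K\subset\C$ put $\dist_K(f,f')=\sup_{z\in K}\dist(f(z),f'(z))$. We use the metrics
\[ d_L(f,f'):=\sup_{a\in K_L}\sum_{j\geq1}2^{-j}\dist_{\{|z-a|\leq j\}}(f,f') \]
on $\moduli$. For every integer $j\geq 1$ they satisfy
\begin{equation}\label{eq: metrics}
 \dist_{K_L}\leq d_L\leq \dist_{[-j,L+j]^2}+2^{-j}\,\mathrm{Diam}\,M .
\end{equation}
The mean dimension is
\[ \dim(\moduli:\C):=\lim_{\varepsilon\to0}\lim_{L\to\infty}L^{-2}\,\Widim_\varepsilon(\moduli,d_L). \]
We need two known facts.

\begin{proposition}[{\cite[p.~333]{G99}; see also \cite[Appendix]{T09}}]\label{prop: ball}
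A closed ball of radius $\delta$ in an $n$-dimensional real normed space has $\Widim_\varepsilon=n$ for all $\varepsilon<\delta$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 4.2]{LW}; see \cite{T18} for $\C$-actions}]\label{prop: LW}
\[ \dim(\moduli:\C)\leq\liminf_{\varepsilon\to0}\frac1{\log(1/\varepsilon)}\limsup_{L\to\infty}\frac{\log\#(\moduli,d_L,\varepsilon)}{L^2}. \]
\end{proposition}

The quantities above are monotone in $L$, so it is enough to consider integers $L$.

\section{Proofs of Theorems \ref{thm: formula} and \ref{thm: plane}}
Throughout the paper $c$ and $C$ denote positive constants which may depend on $N$, $J$ and $h$. They never depend on the curve or on $L$. A constant is \emph{absolute} if it depends only on $N$.

\begin{proposition}\label{prop: covering}
Let $J$ be as in Theorem \ref{thm: formula} or Theorem \ref{thm: plane}, and let $\sigma>0$. There are $\theta\in(0,1)$, $r_0>0$ and $L_0$ such that the following holds for $f\in\moduli$, $0<r\leq r_0$ and $L\geq L_0$. The set
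\[ \{f'\in\moduli:\ \dist_{[-2,L+2]^2}(f,f')\leq r\} \]
is a union of at most $\theta^{-(2(N+1)\rho+\sigma)L^2}$ sets of $\dist_{K_L}$-diameter at most $\theta r$.
\end{proposition}

\begin{proposition}\label{prop: deformation}
Let $J$ be as in Theorem \ref{thm: formula}. Then $\rho>0$. Moreover, for every $\sigma>0$ there is $\delta>0$ such that the following holds for all large $L$. There are a finite-dimensional real normed space $V$ with $\dim V\geq(2(N+1)\rho-\sigma)L^2$ and a continuous map $v\mapsto f_v$ from the closed $\delta$-ball of $V$ to $\moduli$ such that
\[ \dist_{K_L}(f_v,f_{v'})\geq\tfrac14\norm{v-v'}. \]
\end{proposition}

\begin{proof}[Proofs of Theorems \ref{thm: formula} and \ref{thm: plane}]
Put $s=2(N+1)\rho+\sigma$ and fix $n\geq1$. Our curves are uniformly Lipschitz. So $\moduli$ is a union of $\exp(C(L+4n)^2)$ sets of diameter at most $r_0$ on $[-2n,L+2n]^2$, where $C$ depends on $r_0$. Apply Proposition \ref{prop: covering} $n$ times, each time removing a frame of width $2$ from the square. For $L\geq L_0$ we get at most
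\[ \exp\bigl((L+4n)^2(C+ns\log(1/\theta))\bigr) \]
sets of $\dist_{K_L}$-diameter at most $\theta^nr_0$. By \eqref{eq: metrics} and translation invariance,
\[ \limsup_{L\to\infty}L^{-2}\log\#(\moduli,d_L,2\theta^nr_0)\leq C+ns\log(1/\theta). \]
Let $n\to\infty$ in Proposition \ref{prop: LW}, and then let $\sigma\to0$. This gives $\dim(\moduli:\C)\leq2(N+1)\rho$ in both theorems.

In the situation of Proposition \ref{prop: deformation}, let $4\varepsilon<\delta$. Then \eqref{eq: metrics} and Proposition \ref{prop: ball} give $\Widim_\varepsilon(\moduli,d_L)\geq\dim V$. Since $\delta$ does not depend on $L$, we get $\dim(\moduli:\C)\geq2(N+1)\rho-\sigma$ for every $\sigma>0$.
\end{proof}

\section{Analytic preliminaries}
\subsection{The linearized operator}
We call a family of smooth maps from $\C$, or from flat tori, to $M$ \emph{bounded} if its derivatives of each order are uniformly bounded. A $J$-holomorphic map of class $W^{1,4}$ is smooth, and a bound on its $W^{1,4}$-norm gives interior bounds on all derivatives \cite[Appendix B.4]{MS}. In particular $\moduli$ is bounded.

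Let $f$ be any smooth map and $\xi$ a small section of $f^*TM$. Put $u=\exp_f\xi$. Let $F_f(\xi)$ be the section of $f^*TM$ obtained from $u_x+J(u)u_y$ by parallel transport along the geodesics $\exp_f(t\xi)$. Then
\[ F_f(\xi)=F_f(0)+D_f\xi+\mathcal N_f(\xi),\qquad D_f\xi=\nabla_x\xi+J\nabla_y\xi+(\nabla_\xi J)f_y . \]
The expression $F_f(\xi)$ is smooth in $\xi$ and affine in $\nabla\xi$. We write $\norm{\cdot}_{0}$ and $\norm{\cdot}_{1}$ for the uniform H\"older norms $C^{0,1/2}$ and $C^{1,1/2}$. For $f$ in a bounded family and small $\xi,\xi'$ we have
\begin{equation}\label{eq: quadratic}
\begin{split}
 |\mathcal N_f(\xi)|&\leq C|\xi|(|\xi|+|\nabla\xi|),\\
 \norm{\mathcal N_f(\xi)-\mathcal N_f(\xi')}_0&\leq C(\norm{\xi}_1+\norm{\xi'}_1)\norm{\xi-\xi'}_1 .
\end{split}
\end{equation}
The operator $D_f$ is a real Cauchy--Riemann operator. The interior estimates for $D_f$ and its formal adjoint $D_f^*$ are uniform over bounded families.

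\begin{lemma}\label{lem: torus}
Let $f:\C\to M$ range over a bounded family. For every $L$ there is a map $\hat f$ from $T_L:=\C/(L+4)(\mathbb Z+i\mathbb Z)$ to $M$ which equals $f$ on $K_L$. The maps $\hat f$, for all $f$ and $L$, form a bounded family, and
\[ \mathrm{ind}_{\mathbb R}D_{\hat f}=2(N+1)\int_{K_L}f^*\omega+O(L). \]
\end{lemma}

\begin{proof}
Divide $T_L$ into unit squares and keep $f$ on $[-1,L+1]^2$. Extend it arbitrarily to the other vertices, and by shortest geodesics to the other edges. The boundary loops of the remaining squares are uniformly Lipschitz. They have uniformly Lipschitz fillings: by the Arzel\`a--Ascoli theorem each is $C^0$-close to one of finitely many smooth loops, and $M$ is simply connected. Now smooth the map outside $K_L$ at a small fixed scale.

Tame structures are homotopic to $J_0$, so $c_1(M,J)=(N+1)[\omega]$. By the Riemann--Roch theorem \cite[Appendix C]{MS} the index is $2(N+1)\int_{T_L}\hat f^*\omega$. The set $T_L\setminus K_L$ has area $O(L)$.
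\end{proof}

\subsection{A Bochner inequality}
\begin{lemma}\label{lem: Bochner}
Let $\norm{J-J_0}_{C^1}\leq\varepsilon_N$ with $\varepsilon_N$ small. For every smooth $f:\C\to M$ and every compactly supported section $\psi$ of $f^*TM$,
\[ \int|D_f^*\psi|^2\geq c\int\bigl(|\nabla\psi|^2+|df|^2|\psi|^2\bigr)-C\int|F_f(0)|^2|\psi|^2 , \]
where $c$ and $C$ are absolute.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. We have $D_f^*\psi=-\nabla_x\psi+J_0\nabla_y\psi+E\psi$ with $|E\psi|\leq C\varepsilon_N(|\nabla\psi|+|df||\psi|)$. Integration by parts gives
\[ \int|-\nabla_x\psi+J_0\nabla_y\psi|^2=\int|\nabla\psi|^2+\int\langle \mathrm{Rm}(f_x,f_y)J_0\psi,\psi\rangle , \]
where $\mathrm{Rm}$ is the curvature tensor. The bisectional curvature is positive, so $\langle \mathrm{Rm}(f_x,J_0f_x)J_0\psi,\psi\rangle\geq c|f_x|^2|\psi|^2$. Also $f_y=Jf_x-JF_f(0)$, whence $|f_y-J_0f_x|\leq\varepsilon_N|f_x|+C|F_f(0)|$. The last integrand is therefore at least $(c|df|^2-C|F_f(0)|^2)|\psi|^2$. For small $\varepsilon_N$ the term $E\psi$ is absorbed.
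\end{proof}

\subsection{Vanishing of the $L^2$-cokernel}
\begin{proposition}\label{prop: vanishing}
Let $J$ be as in Theorem \ref{thm: formula} or Theorem \ref{thm: plane}. If $f\in\moduli$, $\psi\in L^2(\C,f^*TM)$ and $D_f^*\psi=0$, then $\psi=0$.
\end{proposition}

By elliptic regularity $\psi$ is smooth and belongs to $W^{1,2}$. In the case of Theorem \ref{thm: formula}, Lemma \ref{lem: Bochner} applies by density. It gives $\nabla\psi=0$, and so $\psi=0$.

In the rest of this subsection $N=2$ and $J$ is any tame structure. A \emph{$J$-line} is a $J$-holomorphic sphere of degree one. We use the following results of Gromov \cite[\S2.4]{G85}; see also \cite{Sikorav}. The $J$-lines are embedded. Each complex tangent direction $\tau\in P(TM)$ is tangent to exactly one $J$-line $\ell_\tau$, which depends smoothly on $\tau$. Two distinct points lie on exactly one $J$-line, which depends smoothly on the points. Thus the $J$-lines through $p$ foliate $M\setminus\{p\}$. Let $X_p$ be the tangent bundle of this foliation. It is a complex line subbundle of $(TM,J)$, and
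\begin{equation}\label{eq: pencil}
 |\nabla X_p|(m)\leq C/\dist(m,p).
\end{equation}
To see this, take a chart centered at $p$. The lines through $p$ are parametrized near $p$ by $(r,e)\mapsto r(e+rO(r,e))$, where $r\geq0$, $e\in S^3\subset T_pM$, and $O$ is smooth in all variables including $p$. In polar coordinates this map is a diffeomorphism near $r=0$. So $X_p$ is smooth in polar coordinates up to $r=0$, which gives \eqref{eq: pencil}.

\begin{proof}[Proof of Proposition \ref{prop: vanishing} for tame $J$ on $\C P^2$]
Suppose $\psi\not\equiv0$. In this proof norms refer to a $J$-invariant metric. Let $\nabla'$ be its canonical connection \cite{Gauduchon}. It preserves the metric and $J$, and its torsion $T$ vanishes on complex lines. Hence every $J$-holomorphic map $u$ satisfies
\begin{equation}\label{eq: tangent}
 \nabla'_xu_x+J\nabla'_yu_x=0 .
\end{equation}

\emph{Step 1: $\psi$ is conormal to the curve.}
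At a solution the linearization does not depend on the connection, so
\[ D_f\xi=\nabla'_x\xi+J\nabla'_y\xi+B\xi,\qquad B\xi=T(\xi,f_x)+JT(\xi,Jf_x). \]
Here $|B\xi|\leq C|\xi\wedge f_x|$, with the complex wedge product. Let $\Psi$ be the complex-linear covector whose real part is the Fubini--Study pairing with $\psi$. Put $\bar\nabla=\nabla'_x+i\nabla'_y$. The equation $D_f^*\psi=0$ says that $\mathrm{Re}\,(\bar\nabla\Psi)(\xi)=\mathrm{Re}\,\Psi(B\xi)$ for all $\xi$. Applying this to $\xi$ and $J\xi$ gives
\begin{equation}\label{eq: adjoint}
 |(\bar\nabla\Psi)(\xi)|\leq C|\Psi|\,|\xi\wedge f_x| .
\end{equation}
By \eqref{eq: tangent} and \eqref{eq: adjoint} the function $\Psi(f_x)$ is holomorphic. It is square integrable, so it vanishes. Since the complex dimension is two, it follows that
\begin{equation}\label{eq: conormal}
 |\Psi|\,|\xi\wedge f_x|=|f_x|\,|\Psi(\xi)| \quad\text{for all }\xi .
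\end{equation}

\emph{Step 2: restriction to a pencil.}
Let $q_p$ be the restriction of $\Psi$ to $f^*X_p$. For almost every $p$ the curve $f$ misses $p$ and $q_p\not\equiv0$. Indeed, if $\Psi(z_0)\neq0$, then $q_p(z_0)\neq0$ unless $p$ lies on one particular $J$-line. Fix such a $p$, and give $X_p$ the connection induced by $\nabla'$.

Let $e$ be a local unit section of $X_p$. Let $S(Y)$ be the component of $\nabla'_Ye+J\nabla'_{JY}e$ orthogonal to $X_p$. Applying \eqref{eq: tangent} to the leaves shows that $S(Y)=0$ for $Y\in X_p$. So $|S(Y)|\leq C|Y\wedge e|/\dist(\cdot,p)$ by \eqref{eq: pencil}. We have
\[ (\bar\nabla q_p)(e)=(\bar\nabla\Psi)(e)+\Psi(S(f_x)). \]
Thus \eqref{eq: adjoint} and \eqref{eq: conormal} give
\[ \bar\nabla q_p=a_pq_p,\qquad |a_p|\leq C|df|/\dist(f,p). \]
By the similarity principle, $q_p(e)$ is locally the product of a holomorphic function and the exponential of a $W^{1,4}$-function. Let $\Theta_p$ be the first Chern form of $X_p$, and regard $a_p$ as a vector field on $\mathbb R^2$. Then $\log|q_p|$ is locally integrable and
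\begin{equation}\label{eq: Lelong}
 \Delta\log|q_p|\geq2\pi\,\Theta_p(f_x,f_y)+\dv a_p
\end{equation}
in the sense of distributions. The difference of the two sides is $2\pi$ times the divisor of zeros.

\emph{Step 3: averaging over $p$.}
Let $dp$ be the normalized volume of $M$. By \eqref{eq: pencil} and the curvature formula for a subbundle, $|\Theta_p|\leq C\,\dist(\cdot,p)^{-2}$. In real dimension four this implies that $\Theta_p$ extends across $p$ as a closed current. Its class is $[\omega]$, because on a $J$-line missing $p$ the bundle $X_p$ is isomorphic to the normal bundle, which has degree one. The same bound shows that $\Theta=\int\Theta_p\,dp$ is continuous. By Hodge theory $\Theta=\omega+d\beta$ with $\beta$ continuous. This identity can be pulled back by $f$, as one sees by smoothing in charts.

Put $U=\int\log|q_p|\,dp$. For fixed $m$, the pairs $(\tau,p)$ with $\tau\in P(T_mM)$ and $p\in\ell_\tau$ form a smooth sphere bundle over $P(T_mM)$. It maps onto $M$ with bounded Jacobian. So the image of $dp$ under $p\mapsto X_p(m)\in P(T_mM)$ has bounded density, uniformly in $m$. Hence $\int\bigl|\log(|q_p|/|\Psi|)\bigr|\,dp\leq C$ wherever $\Psi\neq0$. It follows that $U=\log|\Psi|+O(1)$ is locally integrable, and that we may average \eqref{eq: Lelong}. Tameness gives $\omega(f_x,f_y)\geq c|df|^2$, and so
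\[ \Delta U\geq c|df|^2+\dv G,\qquad |G|\leq C|df| . \]
In particular $\Delta U\geq s|G|^2+\dv G$ for some $s>0$.

\emph{Step 4: conclusion.}
The last inequality survives convolution of $U$ and $G$ with a smooth compactly supported probability density, by the convexity of $|G|^2$. After this convolution $U$ is smooth. It tends to $-\infty$ at infinity, by Jensen's inequality and $\Psi\in L^2$. Multiply by $\chi^2e^{sU}$, where $\chi$ is a cut-off function, and integrate:
\[ s\int\chi^2e^{sU}\bigl(|\nabla U|^2+|G|^2-G\cdot\nabla U\bigr)\leq2\int\chi e^{sU}\,\nabla\chi\cdot(G-\nabla U). \]
Therefore $\int\chi^2e^{sU}|\nabla U|^2\leq C\int e^{sU}|\nabla\chi|^2$. Logarithmic cut-off functions make the right-hand side tend to zero. So $U$ is constant, which is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop: covering}}
\begin{lemma}\label{lem: count}
For every $\sigma>0$ there is $\eta\in(0,1)$ such that the following holds for all large $L$ and all $f\in\moduli$. The sum of the eigenspaces of $D_{\hat f}^*D_{\hat f}$ on $T_L$ with eigenvalues at most $\eta^2$ has dimension at most $(2(N+1)\rho+\sigma)L^2$.
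\end{lemma}

\begin{proof}
Let $W$ be the corresponding space for $D_{\hat f}D_{\hat f}^*$. The two dimensions differ by the index. By Lemma \ref{lem: torus} it is enough to prove $\dim W\leq\sigma L^2/2$.

If $\psi\in W$ has $L^2$-norm one, then $\|(D_{\hat f}D_{\hat f}^*)^j\psi\|_{L^2}\leq1$ for all $j$. So $\psi$ is uniformly bounded with all its derivatives. For an orthonormal basis $\psi_j$ of $W$ put $b(z)=\sum|\psi_j(z)|^2$. Then
\[ b(z)\leq2N\max\{|\psi(z)|^2:\ \psi\in W,\ \norm{\psi}_{L^2}\leq1\}\leq C . \]
We claim that, if $\eta$ is small, $b(z)\leq\sigma/4$ whenever the disc of radius $1/\eta$ about $z$ lies in $K_L$. Otherwise take counterexamples with $\eta\to0$ and translate $z$ to the origin. We obtain sections of norm one with $|\psi(0)|^2\geq\sigma/(8N)$ and $\|D_{\hat f}^*\psi\|_{L^2}\leq\eta$. Along a subsequence the maps converge locally smoothly to some $f\in\moduli$. The sections converge to a non-zero $L^2$-solution of $D_f^*\psi=0$, contrary to Proposition \ref{prop: vanishing}.

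Hence $\dim W=\int b\leq\sigma L^2/4+CL/\eta$.
\end{proof}

We now prove the proposition. Put $s=2(N+1)\rho+\sigma/2$, and fix an integer $m$ with $(1+3/m)s<s+\sigma/2$. Constants may depend on $m$ and $\sigma$, but not on the small number $\theta$. Put $t=\theta^{1+3/m}$.

Write a curve of the given set as $f'=\exp_f\xi$ on $[-2,L+2]^2$. In local charts $f'-f$ solves a homogeneous linear elliptic system whose coefficients are bounded with all derivatives. So $\norm{\xi}_{C^m}\leq Cr$ on $K:=[-1,L+1]^2$. Since $F_f(\xi)=F_f(0)=0$, \eqref{eq: quadratic} gives $|D_f\xi|\leq Cr^2$ on $K$.

Apply Lemmas \ref{lem: torus} and \ref{lem: count} to the square $K$. For large $L$ we get a sum of eigenspaces $V$, with eigenvalues at most $\eta^2$ and $\dim V\leq sL^2$. Let $\chi$ be a cut-off function supported in $K$, equal to $1$ on $K_L$, with bounded gradient. Then $\norm{\chi\xi}_{L^2}\leq CrL$, and the $L^2$-distance from $\chi\xi$ to $V$ is at most
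\[ \eta^{-1}\|D_{\hat f}(\chi\xi)\|_{L^2}\leq C\eta^{-1}(r^2L+r\sqrt L). \]
This is at most $trL$ if $r_0$ is small and $L_0$ is large, depending on $\theta$. Cover the ball of radius $CrL$ in $V$ by balls of radius $trL$. This divides our curves into at most $(C/t)^{sL^2}$ classes. If $\xi_0$ is a fixed member of a class, every member $\xi$ of it satisfies
\[ \norm{\zeta}_{L^2(K_L)}\leq4tL,\qquad\norm{\zeta}_{C^m(K_L)}\leq C,\qquad\text{where }\zeta:=(\xi-\xi_0)/r . \]

It remains to pass to the supremum norm. Call a unit square of $K_L$ \emph{bad} for $\zeta$ if $\sup|\zeta|>\theta$ on it. On a unit square we have the interpolation inequality
\[ \sup|\zeta|\leq C\norm{\zeta}_{L^2}^{m/(m+1)}\norm{\zeta}_{C^m}^{1/(m+1)} . \]
So a bad square carries $L^2$-norm at least $c\,\theta^{1+1/m}$, and there are at most $C\theta^{4/m}L^2$ bad squares. On a unit square, a bounded subset of $C^m$ is covered by $\exp(C\theta^{-2/m})$ sets of diameter $\theta$ in the supremum norm \cite{KT}. Subdivide each class according to the set of bad squares and the member of this cover used on each of them. The number of subclasses is at most $2^{L^2}\exp(C\theta^{2/m}L^2)\leq C^{L^2}$. In a subclass two sections $\xi$ differ by at most $2\theta r$ on $K_L$.

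We have obtained at most $C^{L^2}\theta^{-(1+3/m)sL^2}$ sets of $\dist_{K_L}$-diameter at most $4\theta r$. For small $\theta$ their number is at most $(4\theta)^{-(s+\sigma/2)L^2}$. This proves Proposition \ref{prop: covering}, with $4\theta$ in place of $\theta$. \qed

\section{Deformation theory}
In this section $\norm{J-J_0}_{C^1}\leq\varepsilon_N$. We write $\mathbb D_S=\{|z|<S\}$.

\subsection{Inserting a sphere with a rapidly decaying tail}
\begin{lemma}\label{lem: bubble}
If $\varepsilon_N$ is small, there is an absolute constant $\varepsilon'>0$ with the following property. Let $S\geq10$, and let $\varphi:\mathbb D_S\to M$ be $J$-holomorphic with $|d\varphi|\leq\varepsilon'/S$. Then there is a $J$-holomorphic map $\varphi':\mathbb D_S\to M$ such that
\[ \dist(\varphi'(z),\varphi(z))\leq C(1+|z|)^{-40},\qquad\sup_{\mathbb D_2}|d\varphi'|\geq c . \]
The derivatives of $\varphi'$ of each order are bounded on $\mathbb D_{S-1}$, independently of $\varphi$ and $S$.
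\end{lemma}

\begin{proof}
After a unitary transformation we may assume $\varphi(0)=p:=[1:0:\dots:0]$. For $a\in\C^N$ let $\tau_a[w_0:w']=[w_0:w'+w_0a]$, and let $Y_a$ be the vector field generating $t\mapsto\tau_{ta}$. These automorphisms commute and preserve $J_0$. Write $\varphi(z)=\tau_{a(z)}(p)$, so that $|a|\leq C\varepsilon'$ and $|da|\leq C\varepsilon'/S$. Until the last paragraph of the proof all constants are absolute.

We look for $\varphi'(z)=\tau_{a(z)}(u(z))$. With $J_z=\tau_{a(z)}^*J$, the equation for $u$ is
\begin{equation}\label{eq: u}
 u_x+J_z(u)u_y+\nu_z(u)=0,\qquad\nu_z:=Y_{a_x}+J_zY_{a_y}.
\end{equation}
We have $\norm{J_z-J_0}_{C^1}\leq C\varepsilon_N$ and $\norm{\nu_z}_{C^1}\leq C\varepsilon'/S$. Also $\nu_z(p)=0$, because $\varphi$ is a solution.

Let $\pi:\C^{N+1}\setminus\{0\}\to M$ be the projection, and let $H_w:T_{[w]}M\to w^\perp$ be the inverse of $d\pi_w|_{w^\perp}$. For $z\in\mathbb D_S$ put
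\[ A(z,w)=H_w\circ(J_z-J_0)([w])\circ d\pi_w,\qquad B(z,w)=H_w\,\nu_z([w]), \]
and put $A=0$, $B=0$ for $z\notin\mathbb D_S$. Then $u=[w]$ solves \eqref{eq: u} on $\mathbb D_S$ provided that
\begin{equation}\label{eq: w}
 w_x+iw_y=-A(z,w)w_y-B(z,w)\quad\text{on }\C .
\end{equation}
The real-linear operator $A(z,w)$ annihilates $\C w$ and is positively homogeneous of degree zero in $w$. So $|A|\leq C\varepsilon_N$ and $|\partial_wA|\leq C\varepsilon_N/|w|$. The vector $B$ is positively homogeneous of degree one. It is therefore Lipschitz in $w\in\C^{N+1}$ with constant $C\varepsilon'/(1+|z|)$, and it vanishes when $w'=0$.

Let $w^0=(z^{41},1,0,\dots,0)$. We solve \eqref{eq: w} with $w=w^0+s$, by the fixed point method familiar from the Beltrami equation \cite[Chapter V]{Ahlfors}. Let $\mathcal B$ be the Banach space of maps $s:\C\to\C^{N+1}$ with $s(0)=0$ and $\norm{s}:=\norm{ds}_{L^4}<\infty$. The inequalities of Morrey and Hardy give
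\begin{equation}\label{eq: Hardy}
 |s(z)|\leq C|z|^{1/2}\norm{s},\qquad\bigl\|s/|z|\bigr\|_{L^4}\leq C\norm{s}.
\end{equation}
The normalized Cauchy transform is a bounded right inverse $P:L^4\to\mathcal B$ of $\partial_x+i\partial_y$. Fix a closed ball about $0$ in $\mathcal B$, of absolute radius, on which $|s|\leq|w^0|/100$ everywhere. On this ball $|w|$ is comparable to $(1+|z|)^{41}$. Consider
\[ \mathcal T(s)=-P\bigl(A(z,w)w_y+B(z,w)\bigr). \]

The derivative $w^0_y$ is large, but it is almost parallel to $w^0$. Let $\kappa w^0$ be its orthogonal projection to $\C w^0$. A direct computation gives
\[ |\kappa|+|w^0_y-\kappa w^0|\leq C/(1+|z|). \]
We have $A(z,w)w_y=A(z,w)Z(s)$, where
\[ Z(s)=(w^0_y-\kappa w^0)+s_y-\kappa s . \]
By \eqref{eq: Hardy}, $\norm{Z(s)}_{L^4}\leq C$ and $\norm{Z(s)-Z(\tilde s)}_{L^4}\leq C\norm{s-\tilde s}$ for $s,\tilde s$ in the ball. Moreover
\begin{gather*}
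 |A(z,w^0+s)-A(z,w^0+\tilde s)|\leq C\varepsilon_N\frac{|s-\tilde s|}{(1+|z|)^{41}}\leq C\varepsilon_N\norm{s-\tilde s},\\
 |B(z,w^0+s)|\leq C\varepsilon'\,\frac{1+|s|}{1+|z|}.
\end{gather*}
Together with the Lipschitz bound for $B$ and \eqref{eq: Hardy}, these estimates give
\[ \norm{\mathcal T(s)}\leq C(\varepsilon_N+\varepsilon'),\qquad\norm{\mathcal T(s)-\mathcal T(\tilde s)}\leq C(\varepsilon_N+\varepsilon')\norm{s-\tilde s}. \]
For small $\varepsilon_N$ and $\varepsilon'$ the map $\mathcal T$ is a contraction of the ball. Its fixed point solves \eqref{eq: w}.

We have $\dist(u,p)\leq C|w'|/|w|\leq C(1+|z|)^{1/2-41}$, which gives the decay estimate. The point $\varphi'(0)$ is $[0:1:0:\dots:0]$, while $\varphi'(2)$ is close to $p$. This gives the lower bound for $\sup|d\varphi'|$. Finally $|du|\leq C|dw|/|w|$ is bounded in $L^4(\C)$. So $\varphi'$ is uniformly bounded in $W^{1,4}$ on unit discs, and elliptic regularity gives the last assertion.
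\end{proof}

\subsection{The approximate solution}
Fix $\lambda\in(1/2,1)$. For $f\in\moduli$ put $f_\lambda(z)=f(\lambda z)$. Let $R$ be large, and divide the plane into squares of side $4R$. From now on constants do not depend on $R$ unless we say so.

\begin{lemma}\label{lem: approximate}
For every $f\in\moduli$ and every large $R$ there is a map $\tilde f:\C\to M$ with the following properties.
\begin{enumerate}
\item The maps $\tilde f$, for all $f$ and $R$, form a bounded family. They are $\lambda$-Lipschitz with respect to $h$.
\item $\|F_{\tilde f}(0)\|_0\leq CR^{-20}$.
\item Every square contains a disc of radius $c/R$ on which $|d\tilde f|\geq c/R$.
\item $\omega(\tilde f_x,\tilde f_y)\geq\omega(\partial_xf_\lambda,\partial_yf_\lambda)-CR^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a square with center $z_0$ \emph{flat} if $|df_\lambda|\leq\varepsilon'/R$ on $\{|z-z_0|<R\}$. On the other squares put $\tilde f=f_\lambda$. On a flat square apply Lemma \ref{lem: bubble} to $\varphi(\zeta)=f_\lambda(z_0+\ell\zeta)$ with $S=R/\ell$. Here $\ell\geq1$ is a constant so large that $f'(z):=\varphi'((z-z_0)/\ell)$ is $\frac12$-Lipschitz with respect to $h$ for $|z-z_0|<R-\ell$.

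On the annulus $R/2\leq|z-z_0|\leq R/2+1$ the maps $f'$ and $f_\lambda$ take values in one chart. Their difference is $O(R^{-40})$ in $C^0$ and bounded in $C^4$. By interpolation it is $O(R^{-20})$ in $C^2$. Let $\tilde f$ be $f'$ inside the annulus and $f_\lambda$ outside, and join the two with a cut-off function. This gives (2). It also gives (1), since $|d\tilde f|\leq C/R$ on the annulus.

For large $R$, every square has a point within distance $R$ of its center where $|d\tilde f|\geq\varepsilon'/R$. The bound on second derivatives gives (3). Where $\tilde f\neq f_\lambda$, the density of $f_\lambda^*\omega$ is $O(R^{-2})$. There the density of $\tilde f^*\omega$ is non-negative, except on the annulus, where it is $O(R^{-2})$. This gives (4).
\end{proof}

\subsection{A right inverse of polynomial size}
We write $D=D_{\tilde f}$, $F=F_{\tilde f}$ and $\mathcal N=\mathcal N_{\tilde f}$.

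\begin{lemma}\label{lem: inverse}
For large $R$ there is a linear operator $Q$ with $DQ=1$ and $\norm{Qr}_1\leq CR^9\norm{r}_0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be one of the squares and $\Omega'\subset\Omega$ the disc of Lemma \ref{lem: approximate} (3). For $\psi\in W^{1,2}$ put $I=\int_\Omega(|\nabla\psi|^2+|d\tilde f|^2|\psi|^2)$, and let $\mu$ be the average of $|\psi|$ on $\Omega$. The inequalities of Kato and Poincar\'e give $\int_\Omega(|\psi|-\mu)^2\leq CR^2I$. Also $\int_{\Omega'}|\psi|^2\leq CR^2I$. Since $\Omega'$ has area $cR^{-2}$, we get $\mu^2\leq CR^4I$ and then $\int_\Omega|\psi|^2\leq CR^6I$. Sum over the squares and use Lemma \ref{lem: Bochner}. Its negative term is absorbed by Lemma \ref{lem: approximate} (2), and we obtain
\begin{equation}\label{eq: gap}
 \norm{D^*\psi}_{L^2}\geq c\norm{\nabla\psi}_{L^2}+\gamma\norm{\psi}_{L^2},\qquad\gamma=cR^{-3}.
\end{equation}

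Suppose first that $r\in L^2$ is supported in a unit square $\Sigma$. By \eqref{eq: gap} there is a unique $\psi\in W^{1,2}$ with $(D^*\psi,D^*\phi)=(r,\phi)$ for all $\phi\in W^{1,2}$. Then $\xi=D^*\psi$ solves $D\xi=r$. We estimate its decay with an exponential weight, as in \cite{CT}. Let $w=\exp(b\gamma\min(\dist(\cdot,\Sigma),n))$, with a small constant $b>0$. Applying \eqref{eq: gap} to $w\psi$ gives $\gamma\norm{w\psi}_{L^2}\leq2\norm{w\xi}_{L^2}$. Taking $\phi=w^2\psi$ gives
\[ \norm{w\xi}_{L^2}^2\leq\norm{r}_{L^2}\norm{w\psi}_{L^2}+Cb\gamma\norm{w\xi}_{L^2}\norm{w\psi}_{L^2}. \]
Hence $\norm{w\xi}_{L^2}\leq4\gamma^{-1}\norm{r}_{L^2}$, and we may let $n\to\infty$.

For general $r$, cut $r$ along the unit grid and let $Qr$ be the sum of the corresponding solutions. On each unit disc the sum converges in $L^2$, with norm at most
\[ C\gamma^{-1}\sum_{j\in\mathbb Z^2}e^{-b\gamma|j|}\,\sup|r|\leq C\gamma^{-3}\sup|r| . \]
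We have $DQr=r$, and the interior Schauder estimate completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop: deformation}}
Given $L$, choose $f\in\moduli$ maximizing $\int_{K_{\lambda L}}f^*\omega$. Form $\tilde f$, and let $\hat f:T_L\to M$ be the map obtained from $\tilde f$ by Lemma \ref{lem: torus}. By Lemma \ref{lem: approximate} (4),
\begin{equation}\label{eq: kernel}
 \dim\ker D_{\hat f}\geq2(N+1)(\lambda^2\rho-CR^{-2})L^2-o(L^2).
\end{equation}
Give this kernel the supremum norm $\norm{\cdot}$. Its elements satisfy $\norm{v}_{C^2}\leq C\norm{v}$.

Let $\Gamma=T_L\setminus(2,L-2)^2$, and choose a $\tau$-dense subset of $\Gamma$ with $O(L/\tau^2)$ points. Let $V$ be the space of $v\in\ker D_{\hat f}$ vanishing at these points. For fixed $\tau$ it still satisfies \eqref{eq: kernel}. Its elements satisfy $\sup_\Gamma|v|\leq C\tau\norm{v}$. Let $\chi$ be a cut-off function supported in $K_L$, equal to $1$ on $[1,L-1]^2$, with bounded derivatives. We regard $\chi v$ as a section of $\tilde f^*TM$. The section $D(\chi v)=\chi_xv+\chi_yJv$ is supported in $\Gamma$, so $\norm{D(\chi v)}_0\leq C\tau^{1/2}\norm{v}$ by interpolation. We choose $\tau$, depending on $R$ but not on $L$, so small that
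\begin{equation}\label{eq: tau}
 \sup_\Gamma|v|\leq\tfrac12\norm{v},\qquad\norm{QD(\chi v)}_1\leq\tfrac14\norm{v}\qquad(v\in V).
\end{equation}
Then $\iota(v):=\chi v-QD(\chi v)$ satisfies $D\iota(v)=0$ and $\norm{\iota(v)}_1\leq C_1\norm{v}$, with $C_1$ independent of $R$ and $L$.

Put $\delta=R^{-10}/(2C_1)$. For $\norm{v}\leq\delta$ consider the equation
\[ \xi=\iota(v)-Q\bigl(F(0)+\mathcal N(\xi)\bigr),\qquad\norm{\xi}_1\leq R^{-10}. \]
We have $\norm{QF(0)}_1\leq CR^{-11}$. By \eqref{eq: quadratic}, $Q\mathcal N$ has Lipschitz constant at most $C/R$ on this ball. So for large $R$ there is a unique solution $\xi_v$, and
\[ \norm{\xi_v-\xi_{v'}-\iota(v-v')}_1\leq CR^{-1}\norm{v-v'}\leq\tfrac14\norm{v-v'}. \]
Applying $D$ to the equation gives $F(\xi_v)=0$. Thus $f_v:=\exp_{\tilde f}\xi_v$ is $J$-holomorphic and depends continuously on $v$. Its Lipschitz constant with respect to $h$ is at most $\lambda+CR^{-10}\leq1$. Hence $f_v\in\moduli$.

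By \eqref{eq: tau}, $|v-v'|$ attains its maximum at a point of $K_L$ where $\chi=1$. At that point $|\xi_v-\xi_{v'}|\geq\frac12\norm{v-v'}$, and so $\dist(f_v,f_{v'})\geq\frac14\norm{v-v'}$. Given $\sigma$, choose first $\lambda$ close to $1$ and then $R$ large. Then \eqref{eq: kernel} gives the required bound on $\dim V$ for all large $L$.

It remains to show $\rho>0$. Run the construction with a constant curve $f$ and $v=0$. All squares are flat. The resulting curve in $\moduli$ is $O(R^{-10})$-close to $\tilde f$ in $C^1$. By Lemma \ref{lem: approximate} (3) it has energy at least $cR^{-4}$ in every square. Hence $\rho>0$. \qed

\section{Failure of the formula: proof of Theorem \ref{thm: failure}}
Let $E\subset M$ be a smooth plane cubic. Choose a holomorphic covering $\varphi:\C\to E$ which is $\frac12$-Lipschitz with respect to $h$, and let $\Lambda$ be its period lattice. Fix an integer $L_1$ such that $K_{L_1}$ contains a fundamental domain of $\Lambda$.

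Let $n\geq1$. The normal bundle $\nu$ of $E$ has rank $N-1\geq2$. Smooth complex vector bundles on $E$ are classified by rank and degree. So $\nu$ is smoothly isomorphic to a holomorphic bundle $\mathcal L\oplus\mathcal F$, where $\mathcal L$ is a line bundle of degree $n$. The normal exponential map transports the complex structure of the total space of $\mathcal L\oplus\mathcal F$ to a structure $J'$ near $E$. It agrees with $J_0$ on $TM|_E$.

Near $E$ write $J'=J_0\exp Y$, where $Y$ anticommutes with $J_0$ and vanishes on $E$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[ J_n=J_0\exp\bigl(\chi(\dist(\cdot,E)/r)\,Y\bigr). \]
For fixed $n$, the difference $J_n-J_0$ is $O(r)$ in $C^0$ and $O(1)$ in $C^1$. So it is $O(r^{1-\alpha})$ in $C^\alpha$. Choose $r$ so small that $J_n$ is tame and $\norm{J_n-J_0}_{C^\alpha}\leq1/n$. The Lipschitz condition bounds $\rho(J_n)$ independently of $n$.

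We now count periodic deformations, as in \cite{T09}. Let $V_k$ be the space of $k\Lambda$-periodic holomorphic sections of $\varphi^*\mathcal L$, with the supremum norm. By the Riemann--Roch theorem its real dimension is $2nk^2$. Cauchy's estimates give $\delta>0$, independent of $k$, such that $\exp_\varphi s\in\moduli(J_n)$ for all $s\in V_k$ with $\norm{s}\leq\delta$. For small $\delta$, periodicity gives
\[ d_{kL_1}(\exp_\varphi s,\exp_\varphi s')\geq\tfrac12\norm{s-s'}. \]
By Proposition \ref{prop: ball}, $\Widim_\varepsilon(\moduli(J_n),d_{kL_1})\geq2nk^2$ for $2\varepsilon<\delta$ and all $k$. Therefore
\[ \dim(\moduli(J_n):\C)\geq2n/L_1^2\longrightarrow\infty . \]
This proves Theorem \ref{thm: failure}. \qed

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. \textbf{34} (1973), 251--270.

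\bibitem{Duval} J. Duval, Un th\'eor\`eme de Green presque complexe, Ann. Inst. Fourier \textbf{54} (2004), 2357--2367.

\bibitem{Gauduchon} P. Gauduchon, Hermitian connections and Dirac operators, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), 257--288.

\bibitem{GT} H. Gaussier, M. Tsukamoto, On the energy of quasiconformal mappings and pseudoholomorphic curves in complex projective spaces, preprint.

\bibitem{Gournay} A. Gournay, Complex surfaces and interpolation on pseudo-holomorphic cylinders, preprint, 2010.

\bibitem{G85} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{G99} M. Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps: I, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem{HLS} H. Hofer, V. Lizan, J.-C. Sikorav, On genericity for holomorphic curves in four-dimensional almost-complex manifolds, J. Geom. Anal. \textbf{7} (1997), 149--159.

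\bibitem{HC} D. T. Huynh, Y. Chen, On the value distribution theory of $J$-holomorphic Brody curves, arXiv:2611.37427.

\bibitem{KT} A. N. Kolmogorov, V. M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, Amer. Math. Soc. Transl. (2) \textbf{17} (1961), 277--364.

\bibitem{LW} E. Lindenstrauss, B. Weiss, Mean topological dimension, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem{LWW} C. Liu, C. Wang, W. Wu, Mean dimension of Brody curves and the geometry of rational curves, arXiv:2612.29364.

\bibitem{MP} J. Mallet-Paret, Negatively invariant sets of compact maps and an extension of a theorem of Cartwright, J. Differential Equations \textbf{22} (1976), 331--348.

\bibitem{MT} S. Matsuo, M. Tsukamoto, Brody curves and mean dimension, J. Amer. Math. Soc. \textbf{28} (2015), 159--182.

\bibitem{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

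\bibitem{Sikorav} J.-C. Sikorav, Dual elliptic planes, S\'emin. Congr. \textbf{9}, Soc. Math. France, 2004, 185--207.

\bibitem{T09} M. Tsukamoto, Deformation of Brody curves and mean dimension, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1641--1657.

\bibitem{T18} M. Tsukamoto, Mean dimension of the dynamical system of Brody curves, Invent. Math. \textbf{211} (2018), 935--968.

\end{thebibliography}

\end{document}
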